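\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Optimal Cylinder for 2-Dimensional Polymers near the $\Theta$-Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have shown that a collapsed two-dimensional polymer has its
lowest free energy on a cylinder of finite circumference $h^*$, and have
suggested that $h^*$ follows the correlation length near the $\Theta$-point.
We prove that such a minimum exists, and locate it, for a non-directed
lattice polymer with an exactly known $\Theta$-point. This is Bradley's
self-attracting trail which turns at every site, with an optional
three-body term. The chemical potential is obtained to first order in the
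distance $t$ from the $\Theta$-point and in the three-body coupling $s$,
with an error that is uniform in the circumference. The coefficients are
given by arm probabilities of critical percolation. For $s=0$ the minimum
exists for all small $t>0$, but $h^*$ stays bounded. In a window
$s^{1+\delta}\le t\le s$ we determine $h^*$ up to a constant factor.
With the percolation arm exponents this gives $h^*=(s/t)^{3/5+o(1)}$.
In neither case is $h^*$ the correlation length.
\end{abstract}

\maketitle

A long polymer is a swollen coil in a good solvent and a dense globule in a
poor one. In two dimensions the exponents of the $\Theta$-point, which
separates these regimes, were derived from a mapping to percolation hulls
\cite{DS}. They give a correlation length $\xi\sim(T_\theta-T)^{-4/3}$.
Confined chains just below $T_\theta$ are less well understood. Transfer
matrix studies on strips \cite{saleur} and simulations of free globules
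\cite{baiesi} were aimed mainly at exponents, and proofs of collapse have
mostly dealt with directed or prudent walks \cite{CNP,PT}.

Hsu and Grassberger \cite{HG} simulated interacting self-avoiding walks
(ISAWs) on cylinders of circumference $h$. They found that below $T_\theta$
the chemical potential $\mu_h$ is smallest at a finite $h=h^*$, where it lies
below the planar value $\mu_\infty$. The optimum $h^*$ grew as $T\to T_\theta$,
and they attributed this to the divergence of $\xi$. Their data did not allow
an exponent to be fitted. We know of no later derivation of the minimum or of
its position.

In this paper we give both, with proofs, for a constrained version of their
model whose $\Theta$-point is known exactly \cite{bradley}. The attraction
favours narrow cylinders because the chain can touch itself after going once
around. A three-body repulsion opposes this, but its effect decays faster with
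$h$. The balance of the two fixes $h^*$. Cylinders had been solved before for
the fully packed limit of this model \cite{PRV} and for the loop densities at
its $\Theta$-point \cite{PoT}. Neither solution covers a change of temperature.

The lattice is the square lattice with vertical period $h\ge3$, and $h=\infty$
denotes the plane. A chain is a path of $N+1$ distinct edges which starts with
a fixed horizontal edge $e_0$ and turns by $90^\circ$ at every site. Its
monomers are the $N$ turns. A site carries at most two monomers. If it carries
two, they sit in opposite corners, so that the chain touches itself without
crossing. With $m$ the number of these contacts, we put
\be
 Z_N(h)=\sum_{\rm chains}q^{m}e^{-sW},\qquad q=2e^{3t},            \label{Z}
\ee
and $\mu_h=-\lim N^{-1}\ln Z_N(h)$. All our bounds hold for both the upper and
the lower limit, so either may be taken as the definition. For $s=0$ the
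planar model is equivalent to the ISAW on the Manhattan lattice. Its
$\Theta$-point is at $q=2$ \cite{bradley}, and $t>0$ is the low temperature side.

To define $W$ we need the relation to percolation \cite{grass,bradley}. Put on
each site one of the two diagonal mirrors, independently and with probability
$1/2$. The mirrors join the edges into non-crossing {\it strands}. If the faces
are coloured like a chessboard, each mirror links two faces of equal colour.
The black mirrors form critical bond percolation, the white ones form its dual,
and the strands are the hulls. For odd $h$ the colours are defined only on the
covering plane, where the translation by $h$ exchanges them.

A {\it triangle} is a plaquette with a marked corner, whose mirror is required
to join the two plaquette edges there. The other three corners are {\it free}.
Their six outer edges are the {\it legs}, numbered cyclically so that $1,2$
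share a site. We call a free mirror open if it points at the centre of the
plaquette. The eight states of the free mirrors join the legs by three strands:
\be
\begin{array}{lll}
 {\rm I}   & (12)(34)(56) & \mbox{none or one open},\\
 {\rm II}  & (23)(45)(61) & \mbox{all open},\\
 {\rm III} & (14)(23)(56) & \mbox{two open},\\
 {\rm IV}  & (25)(34)(61) & \mbox{two open},\\
 {\rm V}   & (36)(12)(45) & \mbox{two open}.
\end{array}                                                        \label{pair}
\ee
In III--V the strands are parallel, and the middle one is written first.
If two mirrors are open, we give the triangle the energy $w=1$ when all three
strands belong to the chain, and $w=2$ when only the middle one does. If none
or all are open, we put $w=-2$ when exactly two strands belong to the chain.
In all other cases, including a wrong mirror at the marked corner, $w=0$.
Then $W$ is the sum of $w$ over all plaquettes and marked corners, averaged over
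the mirrors at the sites not visited by the chain. It is a short range energy
of the chain alone. For $s>0$ it is a repulsion between three parallel pieces,
with one- and two-strand counterterms.

A given chain is the beginning of the strand through $e_0$ with probability
$2^{m-N}$. Let $\tau$ be the length of this strand. Let $d=+1$ on sites with two
monomers, $d=-1$ on sites with one, and $d=0$ elsewhere. The sum of $d$ is
$D=3m-N$. With $X=tD-sW$ evaluated on the first $N$ turns of the strand,
\be
 f_h\equiv-\mu_h-\ln2-t=\lim\frac1N\ln\EE[e^X;\tau>N].              \label{f}
\ee

In what follows $C$ and $c$ are positive constants, independent of $h,N,t,s$
and of all radii, and $\asymp$ means equality up to such factors. Distances are
taken in the maximum norm. For $k=2,4,6$ let $\pi_k(l,n)$ be the probability
that $k$ disjoint pieces of strand cross a planar annulus of radii $l<n$, with
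$l$ at least a fixed $n_0$. Up to constants this is the probability of $k$ arms
of alternating colours. We write $\pi_k(n)=\pi_k(n_0,n)$, and $\pi_k(n)=1$ for
$n\le n_0$. We use four known facts.

(i) Rectangles of bounded aspect ratio are crossed by a path of either given
colour with probability at least $c$, and increasing events are positively
correlated \cite{grimmett}.

(ii) One has $\pi_k(l,n)\ge c(l/n)^C$ and
$\pi_k(l,n)\asymp\pi_k(l,l')\pi_k(l',n)$ for $l<l'<n$. At the cost of a constant
factor, the arms can be required to be well separated and to end in prescribed
boundary intervals, and they can be continued through disjoint corridors of
bounded aspect ratio \cite{kesten,nolin,DMT}.

(iii) By (i) and Reimer's inequality \cite{reimer},
$\pi_{k+2}(l,n)\le C(l/n)^c\pi_k(l,n)$.

(iv) There is $\eta\in(0,1/2]$ with $\pi_4(l,n)\le C(l/n)^{1+2\eta}$
\cite{garban}.

Our first result is an expansion in $\eps=|t|+|s|$ which is uniform in $h$.

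(A) {\it There is $\kappa>0$ such that, for small $\eps$ and all odd $h\ge3$,}
\begin{align}
 \mu_\infty&=-\ln2-t+O(\eps^{1+\kappa}),                           \label{A1}\\
 \mu_\infty-\mu_h&=t\,a_h-s\,b_h+O(\eps^{1+\kappa}),               \label{A2}
\end{align}
{\it where $a_h$ and $b_h$ are positive and}
\be
 a_h\asymp\frac{\pi_4(h)}{\pi_2(h)},\qquad
 b_h\asymp\frac{\pi_6(h)}{\pi_2(h)}.                               \label{A3}
\ee
{\it For even $h$ one has $\mu_\infty-\mu_h\le C\eps^{1+\kappa}$.}

From it we shall obtain the minimum, first without and then with the
three-body term.

(B) {\it For $s=0$ and all small $t>0$, $\mu_h$ attains its minimum over
$h\ge3$ at a finite $h^*$, and $\mu_\infty-\mu_{h^*}\asymp t$. As $t\to0$,
$h^*$ stays bounded.}

(C) {\it There are $\delta>0$ and $K$ with the following property. Let $s>0$ be
small, let $s^{1+\delta}\le t\le s$, and let $H$ be the smallest integer with
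$\pi_6(H)/\pi_4(H)\le t/s$. Then $\mu_h$ attains its minimum at a finite $h^*$,
and every such $h^*$ satisfies}
\be
 \frac HK\le h^*\le KH,\qquad
 \mu_\infty-\mu_{h^*}\asymp t\,\frac{\pi_4(H)}{\pi_2(H)}.           \label{C}
\ee
{\it For odd $h<H/K$ one has $\mu_h>\mu_\infty$. For odd $h>KH$,
$|\mu_h-\mu_\infty|$ is less than half the depth of the minimum.}

By (ii) and (iii), $H$ lies between two positive powers of $s/t$, up to
constants. Thus for large $s/t$ the dependence on odd $h$ is non-monotonic in
the way seen in \cite{HG}. Along a curve $s=t^{1-\delta'}$ with small
$\delta'>0$, $h^*$ diverges as the $\Theta$-point is approached.

The arm exponents are $\pi_k(n)=n^{-(k^2-1)/12+o(1)}$ \cite{SD}. On the
triangular lattice this was proved from (ii) and the convergence of hulls to
SLE$_6$ \cite{SW}. For square lattice bond percolation that convergence, and
the convergence of the whole loop ensemble, is shown in the recent preprint
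\cite{openai}. With these exponents, $a_h=h^{-1+o(1)}$, $b_h=h^{-8/3+o(1)}$, and
\be
 h^*=(s/t)^{\frac35+o(1)},\quad
 \mu_\infty-\mu_{h^*}=t\,(t/s)^{\frac35+o(1)}                      \label{exp}
\ee
as $s/t\to\infty$ in the window. Statements (A)--(C) do not depend on the
values of the exponents.

We start the proof at $t=s=0$ and with odd $h$. Divide the cylinder into
{\it blocks} of $h$ columns. An odd number of edges enters a block from the
left, so the number $n$ of strands crossing it is odd. We call the block a
{\it gate} if $n=1$, and claim that
\be
 \PP({\rm gate})\ge c.                                             \label{gate}
\ee
For bounded $h$ one example is enough. The zigzag
$(0,0),(0,1),(1,1),(1,2),(0,2),(0,3),\dots$ returns to its starting site from
below, and only the strand containing it can pass the resulting closed curve.

For large $h$, fix an edge on the left side and condition on the strand
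$\sigma$ which starts there, assuming that it crosses. On the covering plane,
$\sigma$ and its translate by $h$ bound a strip. The mirrors on the sites inside
are still independent and unbiased. Since $h$ is odd, the faces along both banks
have the same colour, say black, and a black path from bank to bank excludes any
further crossing. Extend the undetermined mirrors to a fresh configuration on
the plane, and take a point $p$ of $\sigma$ in the middle column. By (i), with
probability at least $c$ there are black circuits around $p$ and around its
translate, at distances between $h/8$ and $h/4$, and a black path joining them
between the sides of the block. This connected set meets both banks, so it
contains a path from bank to bank which uses only undetermined mirrors. Hence
$\PP(n=1\,|\,\sigma)\ge c$. Summing over the starting edges gives
$\PP(n=1)\ge c\,\EE n\ge c$.

Different blocks are independent, so there are infinitely many gates in both
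directions. The stretch from one gate to another is crossed by exactly one
strand. There is therefore a unique infinite strand $\Gamma$, as noted in
\cite{PoT}, and it crosses each gate once. Let $\nu_h$ be its mean number of
turns per site. This is twice the probability that a given horizontal edge lies
on $\Gamma$, so $\nu_h\ge2/h$.

Next we compute the means of $d$ and $w$ for the chain $\Gamma$. Changing
mirrors off $\Gamma$ does not change $\Gamma$, so the average in the definition
of $W$ may be replaced by the actual mirrors. By a {\it cell} we mean a triangle,
or a single free site with its four legs. Fix all mirrors except the free ones
of a cell. Either no leg is connected to infinity, and the cell contributes
nothing, or exactly two are. We call these two the ends. Cutting the cylinder
along the cell and the two infinite pieces leaves a strip. The other legs lie
on its banks and are paired by non-crossing arcs. An arc from one bank to the
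other goes around the cylinder. We call the cell {\it wrapped} if all its arcs
do so.

For a site with adjacent ends, one state of the mirror sends $\Gamma$ through
the arc and the other closes the arc to a loop. The values $d=+1$ and $d=-1$
cancel. If the ends are opposite, the site is wrapped and $d=+1$ in both states.

For a triangle, the values of $w$ summed over the states with a given pairing
in Eq.~(\ref{pair}) are invariant under rotations and reflections of the six
labels. Up to these symmetries there are five ways of choosing ends and arcs.
They are listed in Table~\ref{tab}, where each entry is found by following the
strand from leg 1. For example, in row 2 and state II it runs $1,6,3,2$ and uses
two of the three strands, so that $w=-2$. The sum vanishes unless the triangle
is wrapped.

\begin{table}
\caption{The energy $w$, summed over the states with a given pairing. Rows 1--3
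can be drawn in the plane. In row 4 one arc goes around the cylinder, and in
row 5 both do.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccrrrrrr}
 row & ends & arcs & I & II & III & IV & V & sum\\ \hline
 1 & 1,2 & (34)(56) & 0    & 0    & 0 & 0 & 0 & 0\\
 2 & 1,2 & (36)(45) & 0    & $-2$ & 1 & 1 & 0 & 0\\
 3 & 1,4 & (23)(56) & $-2$ & $-2$ & 2 & 1 & 1 & 0\\
 4 & 1,3 & (24)(56) & $-2$ & 0    & 0 & 1 & 1 & 0\\
 5 & 1,4 & (26)(35) & 0    & 0    & 2 & 1 & 1 & 4
\end{tabular}
\end{ruledtabular}
\end{table}

There are four triangles per site, equivalent by reflection, and each has eight
states. The means of $D$ and $W$ per monomer of $\Gamma$ are thus exactly
\be
 a_h=\frac{\PP(\mbox{site wrapped})}{\nu_h},\quad
 b_h=\frac{2\,\PP(\mbox{triangle wrapped})}{\nu_h},                \label{ab}
\ee
where the second event includes the condition on the marked corner. Both are
positive for every odd $h\ge3$. For a site this is shown by the zigzag above.
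For the plaquette $[0,1]^2$ with marked corner $(1,1)$, use the two compatible
zigzags $(0,1),(0,2),(1,2),(1,3),\dots$ and
$(0,1),(-1,1),(-1,2),(0,2),(0,3),\dots$, which end at $(1,0)$ and $(0,0)$.

To obtain Eq.~(\ref{A3}) we show, for $k=1,2,3$, that the probabilities of a
horizontal edge lying on $\Gamma$, of a wrapped site and of a wrapped triangle
are $\asymp\pi_{2k}(h)$. In each case $2k$ pieces of strand reach distance $h/3$,
which gives the upper bound. For the lower bound we may take $h$ large. Start
$2k$ alternating arms from the sectors between the legs, or from the two faces
of the edge. Let $k$ of them end on the top and $k$ on the bottom of a box of
radius $h/4$. By (ii), and by fixing a bounded number of mirrors near the centre,
this has probability at least $c\pi_{2k}(h)$. The $i$-th arms from the left on
the top and on the bottom have opposite colours. Since $h$ is odd, they can be
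joined around the cylinder by paths which are monochromatic on the covering
plane. We do this in $k$ disjoint corridors, at constant cost. No strand can
cross these paths. Each of the $k-1$ channels between them therefore carries an
arc around the cylinder, and $\Gamma$ has to pass through the cell or the edge.
This proves Eq.~(\ref{A3}). From (iv) and $\nu_h\ge2/h$ we also get
\be
 a_h+b_h\le Ch^{-2\eta}.                                           \label{decay}
\ee

We now switch on $t$ and $s$. It is enough to prove bounds of the form
\be
 \limsup_{N\to\infty}\frac1N\ln\EE[e^{\pm(X-xN)};\tau>N]\le\Delta   \label{goal}
\ee
for both signs. The upper sign gives $f_h\le x+\Delta$. By the Schwarz
inequality the product of the two expectations is at least $\PP(\tau>N)^2$.
For odd $h$ we have $\PP(\tau>N)\ge\nu_h/2$, and in the plane
$\PP(\tau>N)\ge cN^{-C}$ by (ii). In both cases we thus get also
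$f_h\ge x-\Delta$.

For narrow odd cylinders we take $x=ta_h-sb_h$. For a chain $\gamma$ write
$X-xN=\sum_jY_j(\gamma)$, where $Y_j$ collects the sites and plaquettes of block
$j$. Then $|Y_j|\le y\equiv C\eps h^2$, and $\EE Y_j(\Gamma)=0$ by
Eq.~(\ref{ab}). Call block $j$ {\it sheltered} if there is a gate among the
blocks $j-\ell,\dots,j-2$ and another among $j+2,\dots,j+\ell$. The part of
$\Gamma$ in and next to a sheltered block is part of the unique crossing from
one of these gates to the other. Put $\hat Y_j=\pm Y_j(\Gamma)$ if $j$ is
sheltered, and $\hat Y_j=y$ otherwise. This variable depends only on the blocks
$j-\ell,\dots,j+\ell$, and $\EE\hat Y_j\le Cye^{-c\ell}$ by Eq.~(\ref{gate}).

Suppose that $\tau>N$, and that the first $N$ turns $\gamma$ of the strand
occupy the blocks $j_1,\dots,j_2$. If $j$ is sheltered and
$j_1+\ell<j<j_2-\ell$, then $\gamma$ contains the crossing just mentioned. The
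rest of $\gamma$ cannot come near block $j$ without crossing a gate again, so
$Y_j(\gamma)=Y_j(\Gamma)$. Hence
\be
 \pm(X-xN)\le\sum_{j=j_1}^{j_2}\hat Y_j+Cy\ell.
\ee
There are $O(N^2)$ possible pairs $j_1,j_2$, each with at most $N/h+2$ terms.
For a fixed pair, split the sum into $2\ell+1$ classes of independent terms.
H\"older's inequality and Hoeffding's lemma \cite{hoeffding} bound the logarithm
of its exponential moment by $Cye^{-c\ell}+(2\ell+1)y^2/2$ per term. With
$\ell=\lceil C\ln(1/\eps)\rceil$ we obtain Eq.~(\ref{goal}) with
\be
 x=ta_h-sb_h,\qquad\Delta=C\eps^2h^3\ln(1/\eps).                   \label{narrow}
\ee

This is useless for wide cylinders and for the plane. There we use the
cancellations in rows 1--3 directly, and must show that they apply to nearly all
cells along the chain. Let $L$ be a large constant, let $r\ge L^2$ be a power of
$L$, and let $3r\le h\le\infty$, with $h$ of either parity. Call a site
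{\it pivotal} if four disjoint pieces of strand lead from within distance $3$ of
it to beyond distance $r$. Let $\gamma$ be the first $\min(N,\tau-1)$ turns of the
strand through $e_0$, and let $V$ be the number of pivotal sites on $\gamma$. We
claim that for $N\ge r$
\be
 \PP(V\ge Cr^{-\eta}N)\le(2N+1)^2e^{-N/r}.                          \label{piv}
\ee
The proof uses a spanning tree bound of the kind used for cluster volumes in
\cite{kiss}.

Take a set $S$ of $k$ sites, and let $l_1,\dots,l_{k-1}$ be the edge lengths of
a minimal spanning tree of $S$. For each $j\ge1$ with $L^{j+1}\le r$, delete the
edges longer than $3L^{j+1}$. This splits $S$ into groups at mutual distances
above $3L^{j+1}$. Summed over $j$, the number of groups is at least
$\sum_i[\log_L\min(l_i,r)-3]$. Call a group thin if its diameter is at most
$L^j$. The edges of any other group satisfy $\sum_i\min(1,l_iL^{-j})\ge1$. For a
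fixed edge, the sum of $\min(1,l_iL^{-j})$ over all $j$ at which it is not
deleted is less than 4. The total number of thin groups is therefore at least
$\sum_i\log_L\min(l_i,r)-7k$.

Around one site of each thin group take the annulus
$2L^j<|\cdot|\le L^{j+1}$. These annuli are disjoint. Indeed, one at a lower
scale lies in the hole if its centre is in the same group, and any annulus of
the same or a lower scale lies outside if its centre is not. If all sites of $S$
are pivotal, each annulus is crossed four times. By (iv) this has probability at
most $L^{-1-\eta}$, once $L$ is large enough. Thus
\be
 \PP(\mbox{all of $S$ pivotal})\le C^k\prod_i\min(l_i,r)^{-1-\eta}. \label{tree}
\ee

Now let $k=\lceil N/r\rceil$. If $S$ lies on $\gamma$, then $\sum_il_i\le kr$,
so we may multiply Eq.~(\ref{tree}) by $\exp(k-\sum_il_i/r)\ge1$. The set is
specified by one of at most $4^k$ ordered rooted trees, one of at most
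$(2N+1)^2$ positions of the root, and $k-1$ displacements $z\neq0$. Since
$\sum_ze^{-|z|/r}\min(|z|,r)^{-1-\eta}\le Cr^{1-\eta}$, we find
\be
 \EE\binom Vk\le(2N+1)^2(Cr^{1-\eta})^k.
\ee
Markov's inequality and $\binom Vk\ge(V/k)^k$, valid for $V\ge k$, give
Eq.~(\ref{piv}).

Assume further that $\eps r^2\le c$. For $|u|\le1$ put
$\Phi(u)=\ln\EE e^{uX(\gamma)}$, and let $\EE_u$ be the average with weight
$e^{uX(\gamma)}$. Then $\Phi(0)=0$ and $\Phi'(u)=\EE_uX$. The tilted measure has
density at most $e^{C\eps N}\le e^{N/2r}$, so Eq.~(\ref{piv}) gives
$\EE_uV\le Cr^{-\eta}N+o(N)$. Given $\gamma$, the mirrors on unvisited sites are
still independent and unbiased, except possibly for one next to $e_0$ when the
strand closes. Up to a bounded error we may therefore compute $\EE_uX$ as a sum
over cells, using the actual mirrors.

Surround a cell by the box of all sites within distance $r$ of it. Follow each
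leg outwards until it returns to the cell or leaves the box. Call the cell
{\it regular} if the box does not touch $e_0$, if exactly two legs leave it, and
if the strand from $e_0$ reaches the cell before time $N-M$. Here $M=Cr^2$
exceeds the number of edges in the box. Regularity does not depend on the free
mirrors of the cell.

In a regular cell the other legs are paired inside the box. The pattern is thus
that of a site with adjacent ends, or one of rows 1--3. In every state $\gamma$
enters by one long leg, leaves by the other within $M$ steps, and does not come
back. The sum of $d$ or $w$ over the states is therefore zero. The chains
$\gamma$ for two states differ only in this passage and in at most $M$ final
turns. Given all other mirrors, the states are hence equally likely up to factors
$e^{O(\eps r^2)}$, and the conditional mean of $td$ or $sw$ is $O(\eps^2r^2)$.
There are at most $CN$ regular cells.

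Any other cell visited by $\gamma$ is close to $e_0$, or is first reached in the
last $M$ steps, or has only pivotal free sites. There are at most $C(r^2+V)$
of these. Altogether
\be
 |\Phi'(u)|\le C\eps(\eps r^2+r^{-\eta})N+o(N),
\ee
uniformly in $u$. Since $\EE[e^{\pm X};\tau>N]\le e^{\Phi(\pm1)}$,
Eq.~(\ref{goal}) holds with
\be
 x=0,\qquad\Delta=C\eps(\eps r^2+r^{-\eta}).                        \label{wide}
\ee

We combine the two estimates by choosing $\eps^{-1/4}\le r<L\eps^{-1/4}$ and
$\kappa=\eta/4$. In the plane Eq.~(\ref{wide}) gives Eq.~(\ref{A1}). For odd
$h\ge3r$ it gives $f_h=O(\eps^{1+\kappa})$, and $ta_h-sb_h$ is of the same order
by Eq.~(\ref{decay}). For odd $h<3r$ the error in Eq.~(\ref{narrow}) is
$O(\eps^{5/4}\ln(1/\eps))$. As $\mu_\infty-\mu_h=f_h-f_\infty$, this proves
Eq.~(\ref{A2}).

For even $h\ge3r$, Eq.~(\ref{wide}) still gives $f_h\le C\eps^{1+\kappa}$. For
even $h<3r$ we use that, by (i), each block contains with probability at least
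$c$ a black circuit around the cylinder, which no strand can cross. A block holds
at most $2h^2$ monomers, so $\PP(\tau>N)\le Ce^{-cN/h^2}$. Thus
$f_h\le C\eps-c/h^2<0$ for small $\eps$. This completes the proof of (A).

Statement (B) follows at once. We have $a_3>0$ and $a_h\to0$, while the error
in (A) is $o(t)$ uniformly in $h$. For small $t$ the minimum is therefore
attained in the finite set of odd $h$ with $a_h\ge a_3/2$.

For (C) put $g_4=\pi_4/\pi_2$ and $g_6=\pi_6/\pi_4$. By (ii) and (iii) both
functions satisfy
\be
 c(l/n)^C\le g(n)/g(l)\le C(l/n)^c,\qquad l\le n.                  \label{reg}
\ee
In particular $g_6(H)\asymp t/s$. The first order gain is
\be
 G_h=ta_h\Big(1-\frac{sb_h}{ta_h}\Big),\qquad
 \frac{sb_h}{ta_h}\asymp\frac{g_6(h)}{g_6(H)},
\ee
with $a_h\asymp g_4(h)$. By Eq.~(\ref{reg}) there is a constant $K_1$ such that
$G_h\le-ta_h\le-ctg_4(H)$ for $h\le H/K_1$, while $ta_h/2\le G_h\le ta_h$ for
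$h\ge K_1H$. The first odd $h_1\ge K_1H$ has $G_{h_1}\asymp tg_4(H)$, and no
$G_h$ exceeds a constant multiple of this. For a sufficiently large $K>K_1$ we
have $G_h\le G_{h_1}/4$ whenever $h>KH$. Finally, Eq.~(\ref{reg}) gives
$tg_4(H)\ge cs(t/s)^{C'}$ for some constant $C'$. With $\delta=\kappa/(2C')$ this
is at least $cs^{1+\kappa/2}$ throughout the window. For small $s$ the error in
(A) is then negligible against $G_{h_1}$, for odd and even $h$ alike, and (C)
follows.

Since $\ln Z_N$ is convex in $t$, Eq.~(\ref{A1}) also shows that there is no
latent heat at the $\Theta$-point, and that $\langle m\rangle/N\to1/3$ there.
On an odd cylinder the limit is $(1+a_h)/3$, by Eq.~(\ref{narrow}). The value
$1/3$ means that singly and doubly visited sites are equally frequent. This was
observed numerically for large hulls by Cao and Cohen \cite{CC}, who credit it
also to Ziff.

Our results concern a neighbourhood of the exactly known $\Theta$-point, and
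the preference for odd $h$ is special to chains which turn at every site. We
have not proved the minimum for the unconstrained ISAW, nor treated the surface
tension and density exponents of \cite{HG}. For the ISAW, Eq.~(\ref{A2})
suggests a conjecture. A generic model should have a three-body coupling of
order one. If it is repulsive, we expect
$\mu_\infty-\mu_h\approx At/h-B/h^{8/3}$ with $A,B>0$ for $1\ll h\ll\xi$. Then
$h^*\sim(T_\theta-T)^{-3/5}\ll\xi$, and the depth of the minimum scales as
$(T_\theta-T)^{8/5}$. Both laws could be tested with the method of \cite{HG}.

In summary, we have proved that a non-directed lattice polymer just below its
$\Theta$-point has a lower free energy on a suitable cylinder than in the plane,
and that the optimal circumference is finite. Its divergence at the
$\Theta$-point is not universal, since it stays bounded when only the pair
attraction is present. With a weak three-body repulsion it is the scale at which
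the ratio of six-arm to four-arm probabilities equals $t/s$, and in the window
studied it grows with the exponent $3/5$.

\begin{thebibliography}{99}
\bibitem{DS} B. Duplantier and H. Saleur, Phys. Rev. Lett. {\bf 59}, 539 (1987).
\bibitem{saleur} H. Saleur, J. Stat. Phys. {\bf 45}, 419 (1986).
\bibitem{baiesi} M. Baiesi, E. Orlandini, and A. L. Stella, Phys. Rev. Lett.
 {\bf 96}, 040602 (2006).
\bibitem{CNP} P. Carmona, G. B. Nguyen, and N. P\'etr\'elis, arXiv:1306.4887.
\bibitem{PT} N. P\'etr\'elis and N. Torri, arXiv:1610.07542.
\bibitem{HG} H.-P. Hsu and P. Grassberger, J. Phys. A {\bf 35}, L759 (2002).
\bibitem{bradley} R. M. Bradley, Phys. Rev. A {\bf 39}, 3738 (1989);
 {\bf 41}, 914 (1990).
\bibitem{PRV} P. A. Pearce, J. Rasmussen, and S. P. Villani, arXiv:0910.4444.
\bibitem{PoT} A. M. Povolotsky and A. A. Trofimova, arXiv:2406.15133.
\bibitem{grass} P. Grassberger, J. Phys. A {\bf 19}, 2675 (1986).
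\bibitem{grimmett} G. Grimmett, {\it Percolation}, 2nd ed. (Springer, Berlin, 1999).
\bibitem{kesten} H. Kesten, Commun. Math. Phys. {\bf 109}, 109 (1987).
\bibitem{nolin} P. Nolin, Electron. J. Probab. {\bf 13}, 1562 (2008).
\bibitem{DMT} H. Duminil-Copin, I. Manolescu, and V. Tassion, arXiv:2007.14707.
\bibitem{reimer} D. Reimer, Combin. Probab. Comput. {\bf 9}, 27 (2000).
\bibitem{garban} C. Garban, Appendix B of O. Schramm and S. Smirnov, Ann. Probab.
 {\bf 39}, 1768 (2011); see also J. van den Berg and P. Nolin, arXiv:2008.01606.
\bibitem{SD} H. Saleur and B. Duplantier, Phys. Rev. Lett. {\bf 58}, 2325 (1987).
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. {\bf 8}, 729 (2001).
\bibitem{openai} OpenAI, {\it Conformal Limits of Critical Square-Lattice
 Random-Cluster Interfaces}, preprint (October 2026), github.com/openai/math.
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
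\bibitem{kiss} D. Kiss, Electron. Commun. Probab. {\bf 19}, no. 32 (2014).
\bibitem{CC} M.-S. Cao and E. G. D. Cohen, J. Stat. Phys. {\bf 87}, 147 (1997).
\end{thebibliography}

\end{document}
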